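\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathsf{Real}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\To}{\Rightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\dd}{\mathrm{d}}

\title{On the Symmetry of Differential Logical Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

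\begin{document}
\maketitle

\begin{abstract}
Differential logical relations compare two higher-order programs through a function that turns input errors into output errors. Dal Lago, Hoshino and Pistone proved a fundamental lemma for such distances that are quasi-reflexive and transitive, and expected that symmetry could only be had by giving up quasi-reflexivity. We show that all three laws can be had together. We keep their quantales and their rules for propagating errors, and enlarge the error bound of each primitive by a factor of at most two. This gives a cartesian closed category, and a fundamental lemma, in which every type is a symmetric and separated space. Each type also satisfies the strong transitivity law of partial metrics, in residual form, over a subquantale containing its distances. We then prove that our bounds for primitives are the least possible, and that, under a mild finiteness condition, no choice of bounds yields Matthews' additive form of strong transitivity.
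\end{abstract}

\section{Introduction}

Many useful program transformations change the result of a program a little. To justify them one needs a distance between programs, and a way to compute the error of a whole program from the errors of its parts. Numerical metrics do this well for linear and graded calculi \cite{RP10}. For the full simply typed $\lambda$-calculus, \emph{differential logical relations} \cite{DGY19,DLG21,Pis21} take another route. The distance between two functions is a map that receives an input and a bound on its error, and returns a bound on the error of the output. A \emph{fundamental lemma} assigns to each term a derivative, computed from its syntax, that bounds how the term propagates errors.

It has proved hard to reconcile this lemma with the laws expected of a distance. Self-distances cannot vanish, since the self-distance of a function records its sensitivity. The natural model is therefore that of \emph{partial metrics} \cite{Mat94}. These are symmetric and \emph{quasi-reflexive}, meaning $d(x,x)\le d(x,y)$, and they obey a strong triangle inequality that discounts the self-distance of the middle point. The original relations of \cite{DGY19} are symmetric, but are not quasi-reflexive. Dal Lago, Hoshino and Pistone \cite{DHP25} gave up symmetry and obtained a cartesian closed category of quasi-reflexive and transitive distances, called \emph{quasi$^2$-metrics}. In the extended version \cite{DHP26} they added a separation property, a one-sided variant of strong transitivity, and a weak form of symmetry. Both papers regard symmetry together with quasi-reflexivity as an obstacle to cartesian closure. The conclusion of \cite{DHP25} leaves the symmetric case open, and states that it would require dropping quasi-reflexivity.

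How many of the laws of partial metrics are, then, compatible with the fundamental lemma? We show that symmetry costs only a change in the bounds of primitives, and we locate the law at which compatibility ends. The idea is to let a derivative control the distance between \emph{any two} points of a small set containing the given input, and not only the distance from that input to one other point.

\paragraph{Contributions}
\begin{itemize}
\item We prove that symmetric quasi$^2$-metric spaces form a cartesian closed category, with the same quantales and the same operations on derivatives as in \cite{DHP25}. The separated partial metric spaces among them form a cartesian closed subcategory. This takes Sections~\ref{sec:spaces}--\ref{sec:strong}.
\item We deduce our main result, Theorem~\ref{thm:main} in Section~\ref{sec:fl}. It is the fundamental lemma of \cite{DHP25} for distances that are, at every type, symmetric, separated, quasi-reflexive, transitive and strongly transitive. Strong transitivity holds on both sides, with residuals taken in an explicit subquantale.
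\item We show in Section~\ref{sec:better} that this is sharp. No smaller bounds for primitives admit a symmetric quasi-reflexive family of distances, and with these bounds the subquantale cannot be dispensed with. The additive law $d(x,z)+d(y,y)\le d(x,y)+d(y,z)$ is out of reach for every family that is quasi-reflexive on the right and meets a mild finiteness condition, however it is constructed.
\end{itemize}

\section{From Two Points to Three}
\label{sec:informal}

In this section we recall the distances of \cite{DHP25} and explain informally what goes wrong with symmetry. We present a ternary relation as a distance function $d$, so that $(x,a,y)$ is related when $d(x,y)\le a$. Distances are ordered numerically, which is the reverse of the order $\sqsubseteq$ used there.

\paragraph{Differential Logical Relations}
Starting from the Euclidean distance $\rho_{\real}$, the lifting of \cite{DHP25} to function types is
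\[
\rho_{A\To B}(f,g)(x,b)=\sup\{\rho_B(fx,ky)\mid k\in\{f,g\},\ \rho_A(x,y)\le b\}.
\]
This is a \emph{radius}, measured from the value $fx$. Accordingly, a primitive $\phi\colon\RR^n\to\RR$ receives the bound
\[
\phi^{\dd}(x,b)=\sup\{|\phi(x)-\phi(y)|\mid |x_i-y_i|\le b_i\text{ for all }i\}.
\]

\paragraph{The Obstacle}
Let $\phi(x)=\max(-1,\min(1,x))$ and $t_z=\lambda x.\,\phi(z+x)$. The fundamental lemma bounds the distance from $t_0$ to $t_1$, at input $0$ and input error $1$, by $\phi^{\dd}(0,2)=1$. Suppose that the same bound held for the distance from $t_1$ to $t_0$. Applying $t_1$ to $0$ and $t_0$ to $-1$ would give
\[
2=|\phi(1)-\phi(-1)|\le 1 .
\]
Abstraction and symmetry thus force a comparison between the values of $\phi$ at $1$ and at $-1$, while the bound is computed at a third point, $0$.

\paragraph{The Three-Point Clause}
We build this comparison into the definition:
\[
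\sigma_{A\To B}(f,g)(x,b)=\sup\{\sigma_B(hy,ky')\mid h,k\in\{f,g\},\ \diam\{x,y,y'\}\le b\}.
\]
It matters that $y$ and $y'$ are within $b$ of \emph{each other}. If they ranged freely over the ball of radius $b$ around $x$, the identity on $\RR$ would have self-distance $2b$, and a variable would no longer pass its error on unchanged.

\section{Symmetric Quasi$^2$-Metric Spaces}
\label{sec:spaces}

In this section we fix the metric notions used in the paper.

\paragraph{Quantale-Valued Distances}
A \emph{quantale} is a complete lattice $(\Q,\le)$ with a commutative monoid structure $(+,0)$, such that $0$ is the least element and $+$ distributes over arbitrary infima. In particular $+$ is monotone and $a\le a+b$. The basic example is $[0,\infty]$. Products of quantales are quantales, and so are sets of monotone maps into a quantale, with all operations computed pointwise.

\begin{definition}
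A \emph{symmetric quasi$^2$-metric space}, or simply a \emph{space}, is a triple $X=(|X|,\Q_X,\sigma_X)$ made of a set, a quantale and a map $\sigma_X\colon|X|\times|X|\to\Q_X$ such that
\begin{align*}
\sigma_X(x,y)&=\sigma_X(y,x), \tag{symmetry}\\
\sigma_X(x,x)&\le\sigma_X(x,y), \tag{quasi-reflexivity}\\
\sigma_X(x,z)&\le\sigma_X(x,y)+\sigma_X(y,z). \tag{transitivity}
\end{align*}
It is \emph{separated} if $\sigma_X(x,y)\le\sigma_X(x,x)$ implies $x=y$.
\end{definition}

We omit subscripts when they are clear. For $S\subseteq|X|$, let $\diam S=\sup_{x,y\in S}\sigma(x,y)$, where the pairs with $x=y$ are included. By symmetry and quasi-reflexivity,
\begin{equation}\label{eq:pair}
\diam\{x,y\}=\sigma(x,y).
\end{equation}
For $x\in|X|$ and $b\in\Q_X$, the set of \emph{patches} at $(x,b)$ is
\[
\Pt(x,b)=\{S\subseteq|X|\mid x\in S,\ \diam S\le b\}.
\]
It grows with $b$, and it is empty unless $\sigma(x,x)\le b$.

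\paragraph{Partial Metric Spaces}
A \emph{subquantale} $\D\subseteq\Q$ is a subset closed under $+$ and under arbitrary suprema and infima. The \emph{residual} of $a,b\in\D$ is
\[
a\ominus_{\D}b=\inf\{e\in\D\mid a\le e+b\}.
\]
By distributivity, it is the least $e\in\D$ with $a\le e+b$.

\begin{definition}\label{def:pm}
A space $X$ is a \emph{partial metric space over} a subquantale $\D\subseteq\Q_X$ if $\sigma$ takes its values in $\D$ and
\begin{equation}
\sigma(x,z)\le\bigl(\sigma(x,y)\ominus_{\D}\sigma(y,y)\bigr)+\sigma(y,z). \tag{strong transitivity}
\end{equation}
\end{definition}

Equivalently, for every $e\in\D$,
\begin{equation}\label{eq:st}
\sigma(x,y)\le e+\sigma(y,y)\quad\Longrightarrow\quad\sigma(x,z)\le e+\sigma(y,z).
\end{equation}
By symmetry this law is equivalent to its mirror image, which is the strong transitivity axiom of \cite[Section~3]{DHP25} for the $\D$-valued distance $\sigma$.

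\begin{remark}\label{rem:div}
Suppose that $\D$ is \emph{divisible}, that is, $b\le a$ implies $a=e+b$ for some $e\in\D$. Writing $\sigma(x,y)=e+\sigma(y,y)$ in \eqref{eq:st} then gives Matthews' law
\begin{equation}\label{eq:add}
\sigma(x,z)+\sigma(y,y)\le\sigma(x,y)+\sigma(y,z).
\end{equation}
Divisibility is often assumed in the theory of partial metrics \cite{HS18}, but we do not assume it. It already fails for monotone maps $[0,\infty]\to[0,\infty]$: the constant $1$ is not the sum of $b\mapsto\min(b,1)$ and a monotone map. Theorem~\ref{thm:nogo} will show that \eqref{eq:add} cannot be obtained.
\end{remark}

\section{Differential Logical Relations as Symmetric Quasi$^2$-Metrics}
\label{sec:ccc}

In this section we organize spaces into a cartesian closed category. We describe products and function spaces first, since the morphisms are defined through the latter.

\paragraph{Products and Function Spaces}
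The space $X\times Y$ has carrier $|X|\times|Y|$, quantale $\Q_X\times\Q_Y$, and the componentwise distance. The diameter of a subset of $|X|\times|Y|$ is the pair of the diameters of its two projections. This has the following consequence.

\begin{lemma}\label{lem:box}
If $S\in\Pt(x,a)$ and $T\in\Pt(y,b)$, then $S\times T\in\Pt((x,y),(a,b))$. Every patch at $((x,y),(a,b))$ is contained in one of this form.
\end{lemma}

The carrier of $X\To Y$ is the set of all functions $|X|\to|Y|$. Its quantale $\Q_{X\To Y}$ consists of the maps $a\colon|X|\times\Q_X\to\Q_Y$ that are monotone in the second argument. Its distance is
\begin{equation}\label{eq:exp}
\sigma_{X\To Y}(f,g)(x,b)=\sup_{S\in\Pt(x,b)}\diam\bigl(f[S]\cup g[S]\bigr),
\end{equation}
where $f[S]$ is the image of $S$. Since a diameter is a supremum over pairs of points, this is the three-point clause of Section~\ref{sec:informal}.

\begin{lemma}\label{lem:exp}
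$X\To Y$ is a space. For a set $F$ of functions $|X|\to|Y|$, write $F[S]=\{fy\mid f\in F,\ y\in S\}$. Then, for $a\in\Q_{X\To Y}$,
\[
\diam F\le a\iff\diam F[S]\le a(x,b)\ \text{ for all $x$, $b$ and all }S\in\Pt(x,b).
\]
\end{lemma}

\begin{proof}
The map \eqref{eq:exp} is monotone in $b$ because $\Pt(x,b)$ grows with $b$. It is symmetric in $f$ and $g$, and it is quasi-reflexive because $f[S]\subseteq f[S]\cup g[S]$.

For transitivity, fix $\kappa=(x,b)$, $S\in\Pt(\kappa)$ and $y,y'\in S$. Then
\[
\sigma(fy,hy')\le\sigma(fy,gy)+\sigma(gy,hy')\le\sigma(f,g)(\kappa)+\sigma(g,h)(\kappa).
\]
Moreover $\sigma(fy,fy')\le\sigma(f,g)(\kappa)$ and $\sigma(hy,hy')\le\sigma(g,h)(\kappa)$. So the sum $\sigma(f,g)(\kappa)+\sigma(g,h)(\kappa)$ bounds $\diam(f[S]\cup h[S])$, and hence $\sigma(f,h)(\kappa)$.

Finally, each set $f[S]\cup g[S]$ with $f,g\in F$ is contained in $F[S]$, and any two points of $F[S]$ lie in one such set. So $\diam F[S]=\sup_{f,g\in F}\diam(f[S]\cup g[S])$, which gives the equivalence.
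\end{proof}

\paragraph{A Cartesian Closed Category}
The objects of the category $\Sym$ are the spaces. A morphism $X\to Y$ is a triple $(f,a,f')$ with $f,f'\colon|X|\to|Y|$, $a\in\Q_{X\To Y}$ and $\sigma_{X\To Y}(f,f')\le a$. The last condition says that
\begin{equation}\label{eq:mor}
S\in\Pt(x,b)\quad\Longrightarrow\quad f[S]\cup f'[S]\in\Pt(fx,a(x,b)).
\end{equation}
We call $a$ the \emph{derivative} of the morphism. The identity is $(\id,i,\id)$ with $i(x,b)=b$. The composite of $(f,a,f')$ and $(g,e,g')$ is $(g\circ f,c,g'\circ f')$ with $c(x,b)=e(fx,a(x,b))$. These are the formulas of \cite{DHP25}; the condition \eqref{eq:mor} is what differs.

\begin{theorem}\label{thm:ccc}
$\Sym$ is a cartesian closed category, with products $X\times Y$ and exponentials $X\To Y$.
\end{theorem}

\begin{proof}
Identities satisfy \eqref{eq:mor}. For a composite, let $S\in\Pt(x,b)$ and $T=f[S]\cup f'[S]$. Then $T\in\Pt(fx,a(x,b))$, so $g[T]\cup g'[T]$ has diameter at most $c(x,b)$. This set contains $(g\circ f)[S]\cup(g'\circ f')[S]$. The unit and associativity laws are immediate from the formula for $c$.

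The one-point space with the one-point quantale is terminal. The projections of $X\times Y$ have as derivatives the projections of $\Q_X\times\Q_Y$. A triple from $Z$ to $X\times Y$ is the same thing as a pair of triples from $Z$ to $X$ and to $Y$. Since diameters are computed componentwise, it is a morphism exactly when both components are.

Evaluation is the triple $(\mathrm{ev},\varepsilon,\mathrm{ev})$ from $(X\To Y)\times X$ to $Y$, where
\[
\mathrm{ev}(f,x)=fx,\qquad\varepsilon((f,x),(a,b))=a(x,b).
\]
The map $\varepsilon$ is monotone in $(a,b)$. By Lemma~\ref{lem:box}, a patch at $((f,x),(a,b))$ lies in some $F\times S$ with $\diam F\le a$ and $S\in\Pt(x,b)$. Its image lies in $F[S]$, which has diameter at most $a(x,b)$ by Lemma~\ref{lem:exp}. So evaluation is a morphism.

Now let $f,f'\colon|Z|\times|X|\to|Y|$ and $a\in\Q_{Z\times X\To Y}$. Write $\hat f,\hat f'$ for the curried functions, and put
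\[
\hat a(z,c)(x,b)=a((z,x),(c,b)).
\]
The map $a\mapsto\hat a$ is a bijection onto $\Q_{Z\To(X\To Y)}$, since joint and separate monotonicity in $c$ and $b$ coincide. The triple $(\hat f,\hat a,\hat f')$ is a morphism if and only if $\diam(\hat f[U]\cup\hat f'[U])\le\hat a(z,c)$ for all $U\in\Pt(z,c)$. By Lemma~\ref{lem:exp}, this holds if and only if
\[
\diam\bigl(f[U\times S]\cup f'[U\times S]\bigr)\le a((z,x),(c,b))
\]
for all $U\in\Pt(z,c)$ and $S\in\Pt(x,b)$. By Lemma~\ref{lem:box}, this holds if and only if $(f,a,f')$ is a morphism. Currying is thus a bijection between the two hom-sets. The composite of $(\hat f,\hat a,\hat f')\times\id_X$ with evaluation is $(f,a,f')$, so evaluation is universal.
\end{proof}

\begin{example}
Let $R$ be $\RR$ with the Euclidean distance, valued in $[0,\infty]$. The self-distance of $\phi\colon\RR^n\to\RR$ in $R^n\To R$ is
\[
\phi^{\diamond}(x,b)=\sup\{|\phi(y)-\phi(y')|\mid\diam\{x_i,y_i,y'_i\}\le b_i\text{ for all }i\}.
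\]
Taking $y'=x$ gives $\phi^{\dd}\le\phi^{\diamond}$, and the triangle inequality through $\phi(x)$ gives $\phi^{\diamond}\le2\phi^{\dd}$. Lipschitz estimates are unaffected: if $|\phi(y)-\phi(y')|\le\sum_iL_i|y_i-y_i'|$ for all $y,y'$, then $\phi^{\diamond}(x,b)\le\sum_iL_ib_i$. In particular $\phi^{\diamond}=\phi^{\dd}$ for affine maps.

The two bounds also agree for multiplication, where both equal $|x_1|b_2+|x_2|b_1+b_1b_2$. Indeed, let $s,s'$ lie in an interval of length $b_1$ containing $0$, and $u,u'$ in an interval of length $b_2$ containing $0$. Then
\[
(x_1+s)(x_2+u)-(x_1+s')(x_2+u')=x_1(u-u')+x_2(s-s')+(su-s'u'),
\]
and $|su-s'u'|\le b_1b_2$.
\end{example}

\section{Strong Transitivity at Function Types}
\label{sec:strong}

In this section we show that exponentials of separated partial metric spaces are again such spaces. The distances \eqref{eq:exp} are monotone in a stronger sense than $\Q_{X\To Y}$ requires, and we use this to single out the subquantale.

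Define a preorder on $|X|\times\Q_X$ by
\[
\kappa'\preceq\kappa\iff\text{every patch in }\Pt(\kappa')\text{ is contained in some patch in }\Pt(\kappa).
\]
On $R$, for finite radii, this is the order on formal balls \cite{GL13}: $(x',b')\preceq(x,b)$ if and only if $|x-x'|+b'\le b$. Given a subquantale $\D_Y\subseteq\Q_Y$, let
\[
\D_{X\To Y}=\{a\colon|X|\times\Q_X\to\D_Y\mid\kappa'\preceq\kappa\text{ implies }a(\kappa')\le a(\kappa)\}.
\]
Since $b'\le b$ implies $(x,b')\preceq(x,b)$, this is a subset of $\Q_{X\To Y}$. It is closed under pointwise sums, suprema and infima, so it is a subquantale.

For $y\in|X|$, write $\bar y=(y,\sigma(y,y))$. Evaluating at $\bar y$ is a device taken from \cite[Section~6]{DHP25}.

\begin{lemma}\label{lem:point}
Let $X$ be separated and $y\in|X|$.
\begin{enumerate}
\item $\sigma_{X\To Y}(f,g)(\bar y)=\sigma_Y(fy,gy)$ for all $f,g\colon|X|\to|Y|$.
\item If $y\in S\in\Pt(\kappa)$, then $\bar y\preceq\kappa$.
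\end{enumerate}
\end{lemma}

\begin{proof}
If $y'\in S'\in\Pt(\bar y)$, then $\sigma(y,y')\le\sigma(y,y)$, so $y'=y$. Hence $\{y\}$ is the only patch at $\bar y$. Both claims follow, the first one by \eqref{eq:pair}.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $X$ be a separated space, and let $Y$ be a separated partial metric space over $\D_Y$. Then $X\To Y$ is a separated partial metric space over $\D_{X\To Y}$.
\end{theorem}

\begin{proof}
Suppose that $\sigma(f,g)\le\sigma(f,f)$. Evaluating at $\bar y$ gives $\sigma(fy,gy)\le\sigma(fy,fy)$, so $fy=gy$ for all $y$. This proves separation.

Each value of $\sigma(f,g)$ is a supremum of elements of $\D_Y$, so it lies in $\D_Y$. Since $\diam(f[S]\cup g[S])$ grows with $S$, the map $\sigma(f,g)$ is monotone for $\preceq$. Hence $\sigma(f,g)\in\D_{X\To Y}$.

It remains to check \eqref{eq:st}. Let $e\in\D_{X\To Y}$ satisfy $\sigma(f,g)\le e+\sigma(g,g)$, and let $h\colon|X|\to|Y|$. Fix $\kappa$, a patch $S\in\Pt(\kappa)$ and $y,y'\in S$, and put $m=e(\kappa)+\sigma(g,h)(\kappa)$. We bound by $m$ the three kinds of distances that occur in $f[S]\cup h[S]$.
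\begin{itemize}
\item By Lemma~\ref{lem:point} and the monotonicity of $e$,
\[
\sigma(fy,gy)\le e(\bar y)+\sigma(gy,gy)\le e(\kappa)+\sigma(gy,gy).
\]
Since $e(\kappa)\in\D_Y$, law \eqref{eq:st} in $Y$ gives $\sigma(fy,hy')\le e(\kappa)+\sigma(gy,hy')\le m$.
\item By quasi-reflexivity, $\sigma(fy,fy')\le\sigma(f,g)(\kappa)\le e(\kappa)+\sigma(g,g)(\kappa)\le m$.
\item Finally, $\sigma(hy,hy')\le\sigma(g,h)(\kappa)\le m$.
\end{itemize}
Taking suprema over $y$, $y'$ and $S$, we obtain $\sigma(f,h)(\kappa)\le m$.
\end{proof}

\begin{corollary}\label{cor:pm}
The separated spaces that are partial metric spaces over some subquantale form a full cartesian closed subcategory of $\Sym$, which contains $R$.
\end{corollary}

\begin{proof}
The space $R$ and the terminal space qualify, over their whole quantales. For products take $\D_X\times\D_Y$ and argue componentwise. For exponentials use Theorem~\ref{thm:strong}.
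\end{proof}

Strong transitivity is informative only when the residual is smaller than the distance itself. For real-valued functions we can estimate it up to a factor of two. Define the \emph{vertical distance}
\[
V(f,g)(x,b)=\sup\{|fy-gy|\mid\sigma_X(x,y)\le b\}.
\]
Unlike $\sigma$, it vanishes when $f=g$. The second inequality below is a symmetric counterpart of the approximation theorem of \cite[Section~6]{DHP25}.

\begin{proposition}\label{prop:vertical}
Let $X$ be separated and $\D=\D_{X\To R}$, where $\D_R=[0,\infty]$. For all $f,g\colon|X|\to\RR$,
\begin{gather*}
V(f,g)\ \le\ \sigma(f,g)\ominus_{\D}\sigma(g,g)\ \le\ 2V(f,g),\\
\sigma(f,g)\ \le\ V(f,g)+\bigl(\sigma(f,f)\vee\sigma(g,g)\bigr).
\end{gather*}
\end{proposition}

\begin{proof}
By \eqref{eq:pair}, the points $y$ with $\sigma(x,y)\le b$ are exactly those lying in some patch at $(x,b)$. So $V(f,g)$ and $2V(f,g)$ belong to $\D$. Let $e$ be the residual and $y\in S\in\Pt(\kappa)$. Lemma~\ref{lem:point} gives $|fy-gy|\le e(\bar y)\le e(\kappa)$, so $V(f,g)\le e$.

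Every point of $f[S]$ is within $V(f,g)(\kappa)$ of a point of $g[S]$. Hence $\sigma(f,g)\le2V(f,g)+\sigma(g,g)$, and so $e\le2V(f,g)$.

For the last inequality, bound the distances inside $f[S]$ and inside $g[S]$ by the self-distances. For the remaining pairs use $|fy-gy'|\le|fy-gy|+|gy-gy'|$.
\end{proof}

\section{The Fundamental Lemma}
\label{sec:fl}

In this section we interpret the calculus $\Lambda_{\real}$ of \cite{DHP25} in $\Sym$ and state our main theorem.

\paragraph{Syntax and Derivatives}
Types and terms are given by
\begin{align*}
A,B&::=\real\mid A\times B\mid A\To B,\\
t,s&::=\mathsf x\mid\underline r\mid\phi(t_1,\dots,t_n)\mid t\,s\mid\lambda\mathsf x.\,t\mid\langle t,s\rangle\mid\mathsf{fst}(t)\mid\mathsf{snd}(t),
\end{align*}
with the usual typing rules. Here $r$ ranges over $\RR$ and $\phi$ over all functions $\RR^n\to\RR$. Interpreting $\real$ by $R$, we obtain a space $(|A|,\Q_A,\sigma_A)$ for every type $A$. The sets $|A|$ and the quantales $\Q_A$ are exactly those of \cite{DHP25}. We also obtain subquantales $\D_A\subseteq\Q_A$, starting from $\D_{\real}=[0,\infty]$ and following Section~\ref{sec:strong}. A context $\Gamma$ is read as the product of its types. A term $\Gamma\vdash t:B$ has its set-theoretic meaning $\sem t\colon|\Gamma|\to|B|$.

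A \emph{choice of bounds} $\bullet$ assigns to each $n$-ary primitive $\phi$ an element $\phi^{\bullet}\in\Q_{\real^n\To\real}$. It determines a derivative $t^{\bullet}\in\Q_{\Gamma\To B}$ for every term $\Gamma\vdash t:B$, by the clauses of \cite{DHP25}:
\begin{align*}
\mathsf x_i^{\bullet}(x,a)&=a_i,\qquad\qquad\underline r^{\bullet}(x,a)=0,\\
\phi(t_1,\dots,t_n)^{\bullet}(x,a)&=\phi^{\bullet}\bigl((\sem{t_j}x)_j,\ (t_j^{\bullet}(x,a))_j\bigr),\\
(t\,s)^{\bullet}(x,a)&=t^{\bullet}(x,a)\bigl(\sem s x,\ s^{\bullet}(x,a)\bigr),\\
(\lambda\mathsf y.\,t)^{\bullet}(x,a)(y,b)&=t^{\bullet}((x,y),(a,b)),
\end{align*}
and componentwise for pairs and projections. The fundamental lemma of \cite{DHP25} concerns $\rho$ and the choice $\phi^{\dd}$. We use the choice $\phi^{\diamond}$, and write $t^{\diamond}$ for the resulting derivative.

\begin{theorem}[Symmetric Fundamental Lemma]\label{thm:main}
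The family $\sigma$ extends the Euclidean distance and has the following properties.
\begin{enumerate}
\item For every type $A$, the distance $\sigma_A$ is symmetric, quasi-reflexive, transitive and separated. It takes its values in $\D_A$ and is strongly transitive over $\D_A$.
\item For every term $\Gamma\vdash t:B$, the triple $(\sem t,t^{\diamond},\sem t)$ is a morphism of $\Sym$. In particular,
\[
\sigma_\Gamma(x,x')\le a\quad\Longrightarrow\quad\sigma_B(\sem tx,\sem tx')\le t^{\diamond}(x,a).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows by induction on $A$ from Lemma~\ref{lem:exp} and Theorem~\ref{thm:strong}. Products are handled componentwise.

The second claim is proved by induction on the typing derivation, using Theorem~\ref{thm:ccc}. A variable is a projection. A constant $\underline r$ sends every patch to $\{r\}$, which has diameter $0$. The triple $(\phi,\phi^{\diamond},\phi)$ is a morphism because $\phi^{\diamond}=\sigma(\phi,\phi)$, and the clause for $\phi(t_1,\dots,t_n)$ composes it with a tuple of morphisms. The clause for $t\,s$ composes a pair with evaluation, and the clause for abstraction is currying. The remaining clauses are pairing and composition with a projection.

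The displayed implication is \eqref{eq:mor} for the patch $\{x,x'\}$.
\end{proof}

\begin{remark}
The distances lie in $\D_A$, while the computed bounds lie in $\Q_A$, since the composition of derivatives need not preserve monotonicity for $\preceq$. A bound can always be replaced by the greatest element of $\D_A$ below it.

If all the primitives of $t$ are affine maps or multiplication, then $t^{\diamond}=t^{\dd}$, so the bound is precisely that of \cite{DHP25}. In general each primitive may lose a factor of two, and these losses can compound.
\end{remark}

The laws in Theorem~\ref{thm:main} also apply to open terms, because they hold at the type $\Gamma\To B$. Thus a bound for $t$ against $t'$ is a bound for $t'$ against $t$, in any context and under any number of abstractions.

\begin{example}
We revisit the running example of \cite{DHP25}. Both $\id$ and $\sin$ have self-distance at most $b$ at $(x,b)$, and $|y-\sin y|\le|y|^3/6$. By Proposition~\ref{prop:vertical},
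\[
\sigma(\id,\sin)=\sigma(\sin,\id)\le a,\qquad\text{where }a(x,b)=b+(|x|+b)^3/6 .
\]
For $\epsilon>0$, the difference quotient $\lambda\mathsf f.\lambda\mathsf x.\,(\mathsf f(\mathsf x+\epsilon)-\mathsf f\,\mathsf x)/\epsilon$ uses only affine primitives. Its derivative sends $a$ to the map $(x,b)\mapsto(a(x+\epsilon,b)+a(x,b))/\epsilon$, whose value at $(0,0)$ is $\epsilon^2/6$. This one map bounds the effect of replacing $\sin$ by $\id$, and also that of replacing $\id$ by $\sin$.
\end{example}

\section{Can One Do Better?}
\label{sec:better}

Theorem~\ref{thm:main} enlarges the bounds of primitives, takes residuals in a subquantale, and does not give the additive law \eqref{eq:add}. In this section we examine these three points. We consider arbitrary families of distances, which need not be defined by induction on types.

\begin{definition}
A family of maps $p_A\colon|A|\times|A|\to\Q_A$ is \emph{sound} for a choice of bounds $\bullet$ if $p_{\real}$ is the Euclidean distance and
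\[
p_B(\sem tx,\sem tx')\le t^{\bullet}(x,a)
\]
for every term $\mathsf x_1:A_1,\dots,\mathsf x_n:A_n\vdash t:B$, whenever $p_{A_i}(x_i,x_i')\le a_i$ for all $i$.
\end{definition}

Soundness for pairs and projections makes $p_{A\times B}$ the componentwise distance. Write $K_z$ for the constant function on $\RR$ with value $z$. For $x$ of any type, write $E_x$ for the evaluation map $k\mapsto kx$ on real-valued functions. Soundness for the terms $\mathsf f\,\mathsf x$, $\lambda\mathsf x.\,\mathsf z$ and $\lambda\mathsf k.\,\mathsf k\,\mathsf x$ gives
\begin{align}
p(fx,gx')&\le p(f,g)(x,b)&&\text{if }p(x,x')\le b,\label{eq:app}\\
p(K_z,K_{z'})(x,b)&\le|z-z'|,\label{eq:const}\\
p(E_x,E_{x'})(k,a)&\le a(x,b)&&\text{if }p(x,x')\le b.\label{eq:eval}
\end{align}

\paragraph{The Bounds for Primitives}
We first show that the three-point clause is forced at first-order types.

\begin{theorem}\label{thm:least}
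Let $p$ be symmetric, quasi-reflexive, and sound for a choice $\bullet$ that gives addition its usual bound $b_1+b_2$. Then $\sigma\le p$ at every type $\real^n\To\real$, and $\phi^{\diamond}\le\phi^{\bullet}$ for every primitive $\phi$. If $\bullet$ is the choice $\diamond$, then $p=\sigma$ at these types.
\end{theorem}

\begin{proof}
Sums and absolute values of vectors are taken coordinatewise. Let $f,g\colon\RR^n\to\RR$ and $a=p(f,g)$. Let $x,y,y'\in\RR^n$ satisfy $\diam\{x_i,y_i,y_i'\}\le b_i$ for all $i$. Let $m_i$ be the median of $x_i,y_i,y_i'$, so that
\begin{equation}\label{eq:median}
|x-m|+|y-m|+|y'-m|\le b .
\end{equation}
Consider the term $\lambda\mathsf k.\lambda\mathsf v.\lambda\mathsf w.\,\mathsf k(\mathsf z+\mathsf v+\mathsf w)$, with $\mathsf z,\mathsf v,\mathsf w$ of type $\real^n$. Write $\Phi_z$ for its value at $\mathsf z=z$. Symmetry and quasi-reflexivity give $p(\Phi_m,\Phi_m)\le p(\Phi_x,\Phi_m)$. By soundness, therefore,
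\[
p(\Phi_m,\Phi_m)(f,a)(0,c)(0,c')\le a(x,|x-m|+c+c')
\]
for all $c,c'\in[0,\infty]^n$. Let
\[
u=\Phi_m\,f\,0=\bigl(w\mapsto f(m+w)\bigr),\qquad u'=\Phi_m\,g\,(y'-m)=\bigl(w\mapsto g(y'+w)\bigr).
\]
Two uses of \eqref{eq:app} give
\[
p(u,u')(0,c')\le a(x,|x-m|+|y'-m|+c').
\]
By symmetry the same bound holds for $p(u',u)$. Take $c'=|y-m|$. Then \eqref{eq:app} and \eqref{eq:median} give
\[
|g(y')-f(y)|=|u'(0)-u(y-m)|\le p(f,g)(x,b).
\]
The same argument applies to the pairs $(f,f)$ and $(g,g)$, whose distances are below $p(f,g)$. Hence $\sigma(f,g)\le p(f,g)$.

Soundness for the closed term $\lambda\mathsf v.\,\phi(\mathsf v_1,\dots,\mathsf v_n)$ now gives $\phi^{\diamond}=\sigma(\phi,\phi)\le p(\phi,\phi)\le\phi^{\bullet}$.

Finally, suppose that $\bullet$ is $\diamond$. Let $\psi(w,x)$ be $f(x)$ if $w=0$, and $g(x)$ otherwise. Apply soundness to $\lambda\mathsf v.\,\psi(\mathsf w,\mathsf v_1,\dots,\mathsf v_n)$, with $\mathsf w$ set to $0$ and to $1$. This gives $p(f,g)(x,b)\le\psi^{\diamond}((0,x),(1,b))$. The right-hand side is at most $\sigma(f,g)(x,b)$, because $\psi(w,y)\in\{f(y),g(y)\}$ for all $w$ and $y$.
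\end{proof}

In particular, no symmetric quasi-reflexive family is sound for the bounds $\phi^{\dd}$, since the map $\phi$ of Section~\ref{sec:informal} has $\phi^{\dd}(0,2)=1$ and $\phi^{\diamond}(0,2)=2$. The obstacle noted in \cite{DHP25} is thus real for those bounds, and $\phi^{\diamond}$ is the least enlargement that removes it.

\paragraph{The Subquantale}
With the optimal bounds, the residual cannot be taken in the larger quantale.

\begin{proposition}\label{prop:sub}
No symmetric quasi-reflexive family that is sound for $\diamond$ is strongly transitive over the whole of $\Q_{\real\To\real}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:least}, it suffices to consider $\sigma$. Take $f=\id$, $g(x)=\max(x,0)$ and $h=K_1$. If $0\in S$, then $f[S]\cup g[S]=S$, so $\sigma(f,g)(0,b)=b$. Patches of the form $\{0,r\}$ with $r\ge0$ show that $\sigma(g,g)(0,b)=b$ as well. Define $e\in\Q_{\real\To\real}$ by $e(0,b)=0$, and $e(x,b)=\infty$ for $x\ne0$. Then $\sigma(f,g)\le e+\sigma(g,g)$. However, $\sigma(g,h)(0,1)=1$ and $\sigma(f,h)(0,1)\ge|f(-1)-h(-1)|=2$. So \eqref{eq:st} fails.
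\end{proof}

\paragraph{The Additive Law}
One might hope to obtain \eqref{eq:add} from more generous bounds for primitives and a different lifting. The next theorem rules this out. It does not assume symmetry, so it also covers the partial quasi-metrics of \cite{KPS06}.

\begin{theorem}\label{thm:nogo}
Let $p$ be sound for some choice of bounds. Suppose that, at all types, $p$ is transitive and satisfies $p(y,y)\le p(x,y)$. Suppose also that
\[
C=\sup_{z\in\RR}\,p(K_z,\id)(z,1)<\infty .
\]
Then $p$ violates the additive law \eqref{eq:add} at the type $(\real\To\real)\To\real$.
\end{theorem}

\begin{proof}
Choose an integer $N>C$ and put $r=N+C$. Define $\alpha\in\Q_{\real\To\real}$ by
\[
\alpha(z,c)=\begin{cases}r&\text{if }|z|\le N\text{ and }c\le1,\\ \infty&\text{otherwise.}\end{cases}
\]
By \eqref{eq:const} we have $p(K_0,K_r)\le\alpha$. By transitivity and \eqref{eq:const},
\[
p(K_0,\id)(z,1)\le p(K_0,K_z)(z,1)+p(K_z,\id)(z,1)\le|z|+C,
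\]
so $p(K_0,\id)\le\alpha$ as well. For integers $-N\le i,j\le N$, put
\[
q(i,j)=p(E_i,E_j)(K_0,\alpha).
\]

We first bound $q(-N,N)$ from above, assuming \eqref{eq:add}. By \eqref{eq:eval}, $q(i,i+1)\le\alpha(i,1)=r$. By \eqref{eq:app} for the arguments $K_0$ and $K_r$, we have $q(i,i)\ge|K_0(i)-K_r(i)|=r$. So \eqref{eq:add} gives, for $-N<i<N$,
\[
q(-N,i+1)+r\le q(-N,i)+r .
\]
Since $r$ is finite and $q(-N,-N+1)\le r$, induction yields $q(-N,N)\le r$.

We now bound it from below. Let $\beta=p(E_{-N},E_N)$, and consider the functionals $E_{K_0}$ and $E_{\id}$ of type $((\real\To\real)\To\real)\To\real$. We have
\begin{align*}
2N&=|E_{\id}(E_{-N})-E_{\id}(E_N)|\\
&\le p(E_{\id},E_{\id})(E_{-N},\beta)&&\text{by \eqref{eq:app}}\\
&\le p(E_{K_0},E_{\id})(E_{-N},\beta)&&\text{since }p(y,y)\le p(x,y)\\
&\le\beta(K_0,\alpha)=q(-N,N)&&\text{by \eqref{eq:eval} and }p(K_0,\id)\le\alpha .
\end{align*}
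Hence $2N\le N+C$, which contradicts $N>C$.
\end{proof}

The condition on $C$ asks only that the identity be boundedly close to a constant near the point where the two agree. It holds in each of the following cases.
\begin{itemize}
\item Addition, subtraction and multiplication keep the bounds $\phi^{\dd}$, whatever is done with the other primitives. Soundness for $\lambda\mathsf x.\,\underline z+\mathsf w\cdot(\mathsf x-\underline z)$, with $\mathsf w$ set to $0$ and to $1$, gives $C\le1$.
\item There is a finite constant $L$ with $\phi^{\bullet}\le L\phi^{\dd}$ for all $\phi$. Let $\psi(w,x)$ be $z$ if $w=0$, and $x$ otherwise. Then $\psi^{\dd}((0,z),(1,1))=1$, so $C\le L$.
\end{itemize}
By Remark~\ref{rem:div}, no symmetric family as in Theorem~\ref{thm:nogo} is a partial metric over a divisible subquantale at the type in question.

\section{Related Work}

The closest work is \cite{DHP25} and its extended version \cite{DHP26}. We took from \cite{DHP25} the calculus, the quantales, the presentation of morphisms as triples and the clauses for derivatives. Separation and a left variant of strong transitivity are established in \cite{DHP26} for the asymmetric distance $\rho$, together with a weak form of symmetry. Theorem~\ref{thm:main} obtains exact symmetry, and with it the two-sided forms of quasi-reflexivity and strong transitivity. It concerns a different distance, with residuals taken in $\D_A$, so it does not imply the statements about $\rho$.

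Geoffroy and Pistone \cite{GP21} introduced the idea of measuring the distance between two functions by the diameter of the union of their images. They also use distances that are monotone in the region being observed. Both ideas are essential here. Their types are symmetric partial metric spaces, but compositional reasoning in their model propagates sets of approximate values, and their category is only lax-closed. In $\Sym$ a derivative receives just a point and a distance, and cartesian closure is strict.

Pistone \cite{Pis21} showed that, under suitable assumptions, the exponentials of his categories of quantitative logical relations preserve metrics and partial metrics only when addition is idempotent. These results concern specific liftings, whereas Theorem~\ref{thm:nogo} concerns every sound family. He also gave a cartesian closed category of metric spaces and locally Lipschitz maps. A local Lipschitz condition compares two points near a third, as our clause does, but it controls only sufficiently small errors.

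The relations of \cite{DGY19} obtain symmetry by comparing both $fx$ with $gy$ and $fy$ with $gx$. They do not compare $fx$ with $fy$, which is why they are not quasi-reflexive.

\section{Conclusion}

We have shown that differential logical relations can be symmetric, quasi-reflexive and transitive at once, which settles the symmetric case left open in \cite{DHP25}. The resulting spaces are separated partial metric spaces in the residual sense. The change needed in the bounds for primitives is determined exactly, and the additive law of Matthews cannot be added.

Two questions remain. Proposition~\ref{prop:sub} assumes optimal bounds for primitives, and we do not know whether larger bounds allow a symmetric family that is strongly transitive over all of $\Q_A$. It would also be useful to extend the three-point clause to recursion and effects, for which differential logical relations are available \cite{DLG21,DG22}.

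\end{document}
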